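\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\mathrm{OPT}}

\title{Revenue Maximization with Ex-Post Budgets by Direct Rounding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the sale of $m$ items to $n$ independent additive bidders whose values and budgets are private and may be correlated. Daskalakis, Devanur and Weinberg gave a polynomial-time $3$-approximation to the best revenue of a Bayesian Incentive Compatible (BIC) mechanism that is individually rational and within budget \emph{ex post}. Their proof combines a general reduction from mechanism design to algorithm design with Shmoys--Tardos rounding, and it yields an $\epsilon$-BIC mechanism.

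We give a short proof of a stronger statement that uses neither tool. We solve one explicit linear program, price the items, let each bidder request a random affordable bundle, and offer each item to a random requester. The mechanism is exactly BIC and is an $8/3$-approximation with no additive error. The same rounding gives a deterministic $8/3$-approximation for the virtual welfare problem of Daskalakis et al. The only outside fact we use is that linear programs can be solved in polynomial time.
\end{abstract}

\section{Introduction}

A bidder with a budget places two limits on what a seller may charge her: the value of what she wins, and the money she has. Either limit is easy to handle if the other only has to hold on average. To stay within budget, the seller can charge the expected payment up front. To guarantee non-negative utility, he can charge a fixed fraction of the value won. The difficulty is to meet both limits in every outcome.

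Daskalakis, Devanur and Weinberg~\cite{DDW} obtained the first constant approximation under both limits for heterogeneous indivisible items. For every $\epsilon>0$, their algorithm finds with high probability an $\epsilon$-BIC mechanism with revenue at least $\OPT/3-\epsilon$. We give an elementary proof of their theorem which also removes the error terms. \emph{Our main result is a polynomial-time $8/3$-approximation, for additive bidders with private and possibly correlated values and budgets, by a mechanism that is
\begin{itemize}
\item exactly BIC,
\item ex-post individually rational (IR), and
\item ex-post budget respecting, with no positive transfers.
\end{itemize}}
\noindent Some constant loss is unavoidable unless $\mathrm{P}=\mathrm{NP}$, even when all types are known~\cite{CG}.

\subsection{Overview of Techniques}

The proof in~\cite{DDW} has three stages. The reduction of Cai, Daskalakis and Weinberg~\cite{CDW}, which rests on sampling and on the ellipsoid method with approximate separation oracles, turns the auction problem into a virtual welfare problem with a mixed-sign objective. A relaxation of that problem is rounded using the theorem of Shmoys and Tardos~\cite{ST}. A three-way partition of each bundle then restores the budgets.

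We instead round a relaxation of the auction problem itself. Incentive constraints are homogeneous in the interim allocations and payments, so it suffices to implement an exact multiple of a fractional solution. We fix item prices \emph{before} rounding, and use a one-bidder lottery that only produces bundles affordable at those prices. From then on, removing an item from a bundle cannot violate the budget or IR, and payments are linear in the allocation. Competition can therefore be settled separately for each item. The lottery retains a $1/2$ fraction of the fractional solution, and the competition retains $3/4$ of that.

\subsection{Related Work}

The closest earlier argument is that of Bhattacharya, Goel, Gollapudi and Munagala~\cite{BGGM}. They write an interim linear program with supply constraints in expectation, and implement exactly a quarter of its solution by an all-pay auction. Our program is essentially theirs, with values capped at the budget in the IR constraint, and the plan of exact scaling is also theirs. Alaei~\cite{Alaei} improved their factor to $2$ within a general framework, one version of which withdraws over-allocated items and adjusts payments. Bhawalkar, Mertzanidis, Mohan and Psomas~\cite{BMMP} round interim relaxations using contention resolution, followed by an equalizing coin like ours. The mechanisms of~\cite{BGGM,BMMP} just described charge up front, and so are only interim IR. Daskalakis and Weinberg~\cite[Appendix~D]{DW} obtain ex-post IR by charging a fraction of the value won, and point out that this can break budgets. Our prices are theirs, applied to capped values.

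Our rounding tools are also familiar, and we prove what we need of them. Lemma~\ref{lem:lottery} is an explicit decomposition, of the kind studied in~\cite{CV,LS}, for the knapsack polytope. It combines systematic sampling~\cite{Madow}, the sorted unit slots of~\cite{ST}, and the separation of one item from the rest used by Chekuri and Khanna~\cite{CK}. Resolving independent requests for an item so that all have the same success probability goes back to Feige and Vondr\'ak~\cite{FV}. Goldner, Lundy and Tsilivis~\cite{GLT} recently used per-item contention resolution to build BIC, ex-post IR mechanisms for consumer utility. Our contribution is to combine these tools so that both ex-post limits hold at once.

Two other routes shorten parts of the proof in~\cite{DDW}. The rounding of~\cite{CK} can replace the last two stages and loses only a factor of $2$, so $8/3$ is not the best ratio available for $\epsilon$-BIC mechanisms. That route still needs both~\cite{CDW} and~\cite{ST}. Bhalgat, Gollapudi and Munagala~\cite{BGM} replace the ellipsoid method by multiplicative weights. They treat identical or divisible items, and obtain $\epsilon$-BIC mechanisms in pseudo-polynomial time.

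\subsection{Conclusions and Future Work}

The approximation theorem of~\cite{DDW} needs no separation oracle, no sampling from the prior and no matching argument. We have not optimized the constant, and it would be interesting to determine the exact gap of our linear program. Additivity is essential to our item-by-item argument, so the extension to gross substitutes proposed in~\cite{DDW} is not addressed here. We also do not reprove the secondary results of~\cite{DDW} on the structure of exactly optimal mechanisms and on a constant number of items.

\section{Preliminaries}

\paragraph{Bidders} A type $t$ consists of item values $v_1(t),\ldots,v_m(t)\ge 0$ and a budget $b(t)\ge0$. Values add across items. Bidder $i$ draws her type from a distribution $D_i$ on a finite set $T_i$, independently of the other bidders. We write
\[
\bar v_j(t)=\min\{v_j(t),b(t)\}.
\]
All input numbers are rational.

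\paragraph{Mechanisms} A mechanism maps reports $(t_1,\ldots,t_n)\in\prod_i T_i$ to a random outcome, consisting of disjoint bundles $S_1,\ldots,S_n\subseteq[m]$ and payments $q_1,\ldots,q_n$. Its \emph{interim form} $(\pi,p)$ records the probability $\pi_{ij}(t)$ that bidder $i$ wins item $j$, and her expected payment $p_i(t)$, when she reports $t$ and the other reports are drawn from the prior. Its revenue is $\sum_i\sum_{t\in T_i}D_i(t)p_i(t)$.

\begin{definition}[Admissible]
An outcome is admissible for $(t_1,\ldots,t_n)$ if, for all $i$,
\[
0\le q_i\le\min\Big\{b(t_i),\sum_{j\in S_i}v_j(t_i)\Big\}.
\]
A mechanism is admissible if its outcome is always admissible for the reports. Equivalently, it is ex-post IR, respects budgets ex post, and has no positive transfers.
\end{definition}

\begin{definition}[Bayesian Incentive Compatible]
For each $i$, fix a set $E_i\subseteq T_i\times T_i$ of possible misreports. A mechanism is BIC if, for all $i$ and $(t,t')\in E_i$,
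\begin{equation}\label{eq:bic}
\sum_j v_j(t)\pi_{ij}(t)-p_i(t)\ \ge\ \sum_j v_j(t)\pi_{ij}(t')-p_i(t').
\end{equation}
It is $\epsilon$-BIC if these inequalities hold up to an additive $\epsilon$.
\end{definition}

Two choices of $E_i$ appear in~\cite{DDW}: all pairs, and the pairs with $b(t')\le b(t)$. Our proof works for every choice. Remark~\ref{rem:hard} also treats directly the bidders who have utility $-\infty$ when charged more than their budget.

\subsection{The Two Problems}

The main theorem of~\cite{DDW} makes a claim about each of the following problems. We keep their names for them.

\medskip\noindent\textbf{Bayesian Mechanism Design (BMeD):}\\
\textsc{Input}: For each $i$, explicit lists of $T_i$, of the probabilities $D_i(t)$, and of $E_i$.\\
\textsc{Output}: An admissible BIC mechanism.\\
\textsc{Goal}: Maximize revenue. The optimum is denoted by $\OPT$.

\medskip\noindent\textbf{Generalized Objective Optimization Problem (GOOP):}\\
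\textsc{Input}: For each $i$, one type $t_i$, a multiplier $\mu_i$, and virtual values $w_{i1},\ldots,w_{im}$. Multipliers and virtual values may be negative.\\
\textsc{Output}: An outcome that is admissible for $(t_1,\ldots,t_n)$.\\
\textsc{Goal}: Maximize $\sum_i\big(\mu_iq_i+\sum_{j\in S_i}w_{ij}\big)$.

\medskip
When all $\mu_i\ge0$, it is best to raise each $q_i$ to $\min\{b(t_i),\sum_{j\in S_i}v_j(t_i)\}$. With these payments substituted, GOOP becomes the problem called \emph{Budgeted-Additive Virtual Welfare Maximization} (BAVWM) in~\cite{DDW}. An approximation for GOOP is thus also one for BAVWM.

\section{Main Results}

Section~\ref{sec:comp} contains the whole proof. Section~\ref{sec:struct} summarizes the format of the resulting mechanism.

\subsection{Computational Results}\label{sec:comp}

We use the following linear program, which has polynomial size.

\medskip\noindent\textbf{Variables:}
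\begin{itemize}
\item $\pi_{ij}(t)\in[0,1]$ and $p_i(t)\ge0$, for all bidders $i$, items $j$ and types $t\in T_i$.
\end{itemize}
\textbf{Constraints:}
\begin{enumerate}
\item[(C1)] $\sum_i\sum_{t\in T_i}D_i(t)\pi_{ij}(t)\le1$, for all $j$.
\item[(C2)] $p_i(t)\le b(t)$ and $p_i(t)\le\sum_j\bar v_j(t)\pi_{ij}(t)$, for all $i$ and $t\in T_i$.
\item[(C3)] Inequality \eqref{eq:bic}, for all $i$ and $(t,t')\in E_i$.
\end{enumerate}
\textbf{Maximizing:}
\begin{itemize}
\item $\sum_i\sum_{t\in T_i}D_i(t)p_i(t)$.
\end{itemize}

\begin{observation}\label{obs:relax}
The interim form of every admissible mechanism satisfies (C1) and (C2).
\end{observation}

\begin{proof}
In every outcome, each item is sold at most once, and
\[
q_i\le\min\Big\{b(t_i),\sum_{j\in S_i}v_j(t_i)\Big\}\le\sum_{j\in S_i}\bar v_j(t_i).
\]
Take expectations.
\end{proof}

We first round for a single bidder. If a fractional bundle is affordable, then half of it is a lottery over affordable bundles.

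\begin{lemma}\label{lem:lottery}
Let $r_1,\ldots,r_m\in[0,b]$ and $y_1,\ldots,y_m\in[0,1]$ satisfy $\sum_jr_jy_j\le b$. There is a random set $R\subseteq[m]$ such that $\Pr[j\in R]=y_j/2$ for all $j$, and $\sum_{j\in R}r_j\le b$ always. Its distribution is supported on at most $2m+2$ sets and can be computed in polynomial time.
\end{lemma}

\begin{proof}
Order the items so that $r_1\ge\cdots\ge r_m$. Starting at $0$, lay down consecutive intervals $I_1,\ldots,I_m$ of lengths $y_1,\ldots,y_m$, each closed on the left and open on the right. Define $\rho$ on $[0,\infty)$ to be $r_j$ on $I_j$ and $0$ elsewhere. Then $\rho$ is non-increasing and $\int_0^\infty\rho\le b$.

Draw $U$ uniformly from $[0,1)$, and put
\[
A=\{j: U\in I_j\},\qquad B=\{j: U+k\in I_j\text{ for some integer }k\ge1\}.
\]
As $y_j\le1$, the interval $I_j$ contains at most one of the points $U,U+1,U+2,\ldots$, and it contains one with probability $y_j$. So $A$ and $B$ are disjoint, and $\Pr[j\in A\cup B]=y_j$. The set $A$ is affordable because it has at most one item. The set $B$ is affordable because
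\[
\sum_{j\in B}r_j=\sum_{k\ge1}\rho(U+k)\le\sum_{k\ge1}\int_{U+k-1}^{U+k}\rho\ \le\ b.
\]
Let $R$ be $A$ or $B$ according to a fair coin. The pair $(A,B)$ changes only when $U$ crosses the fractional part of one of the $m$ right endpoints, so the distribution of $R$ can be listed as claimed.
\end{proof}

We now round for all bidders at once. Incentives play no part in this step.

\begin{theorem}\label{thm:round}
Given $(\pi,p)$ satisfying (C1) and (C2), one can construct in deterministic polynomial time an admissible mechanism whose interim form is exactly $\frac38(\pi,p)$.
\end{theorem}

\begin{proof}
By (C2), there is $\lambda_i(t)\in[0,1]$ with $p_i(t)=\lambda_i(t)\sum_j\bar v_j(t)\pi_{ij}(t)$. Define item prices $r_{ij}(t)=\lambda_i(t)\bar v_j(t)$. Then
\begin{equation}\label{eq:prices}
0\le r_{ij}(t)\le\min\{v_j(t),b(t)\}\qquad\text{and}\qquad\sum_jr_{ij}(t)\pi_{ij}(t)=p_i(t)\le b(t).
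\end{equation}
On reports $(t_1,\ldots,t_n)$, the mechanism takes three steps.
\begin{enumerate}
\item Independently for each bidder $i$, draw $R_i$ from Lemma~\ref{lem:lottery} with $r_j=r_{ij}(t_i)$, $y_j=\pi_{ij}(t_i)$ and $b=b(t_i)$. Say that $i$ \emph{requests} the items in $R_i$.
\item For each requested item $j$, select one of its requesters uniformly at random.
\item If $i$ is selected for $j$, sell $j$ to her at price $r_{ij}(t_i)$ with probability $3/(4a_{ij})$. Otherwise leave $j$ unsold.
\end{enumerate}
Here $a_{ij}=\E[1/(1+N_{ij})]$, where $N_{ij}$ is the number of bidders other than $i$ who request $j$ when their reports are drawn from the prior. The constant $a_{ij}$ does not depend on the actual reports.

Bidder $k$ requests $j$ with probability $z_{kj}=\frac12\sum_tD_k(t)\pi_{kj}(t)$, so (C1) gives $\E[N_{ij}]\le1/2$. Since $1/(1+N)\ge1-N/2$ for every integer $N\ge0$, we have $a_{ij}\ge3/4$, and Step~3 is well defined. The distribution of $N_{ij}$ is given by the coefficients of $\prod_{k\ne i}(1-z_{kj}+z_{kj}s)$ as a polynomial in $s$. Hence $a_{ij}$ can be computed exactly in polynomial time.

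The mechanism is admissible. Each item is sold at most once, at a non-negative price that is at most the buyer's reported value. Each bidder buys a subset of $R_i$, and all of $R_i$ is within her reported budget.

Finally, suppose that bidder $i$ reports $t$. Her request is independent of the other bidders' requests, so she wins $j$ with probability
\[
\frac{\pi_{ij}(t)}2\cdot a_{ij}\cdot\frac3{4a_{ij}}=\frac38\,\pi_{ij}(t).
\]
By \eqref{eq:prices}, her expected payment is $\sum_jr_{ij}(t)\cdot\frac38\pi_{ij}(t)=\frac38\,p_i(t)$.
\end{proof}

Both claims in the main theorem of~\cite{DDW} follow, with $8/3$ in place of $3$ and with no additive error or failure probability.

\begin{theorem}\label{thm:main}
\leavevmode
\begin{enumerate}
\item[(a)] There is a deterministic polynomial-time algorithm that, given an instance of BMeD, outputs an admissible, exactly BIC mechanism with revenue at least $\frac38\OPT$.\footnote{The mechanism is randomized. It only draws from explicitly listed rational distributions, which can be done exactly with fair bits in expected polynomial time.}
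\item[(b)] There is a deterministic polynomial-time $8/3$-approximation algorithm for GOOP, and hence for BAVWM.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) By Observation~\ref{obs:relax}, the linear program has value at least $\OPT$. Apply Theorem~\ref{thm:round} to an optimal solution. Scaling by $3/8$ preserves \eqref{eq:bic} and multiplies the revenue by $3/8$.

(b) Take $T_i=\{t_i\}$ and drop types from the notation. Maximize $\sum_i\mu_ip_i+\sum_{i,j}w_{ij}\pi_{ij}$ subject to (C1) and (C2). By Observation~\ref{obs:relax}, the value $L$ of this program is at least the GOOP optimum. Theorem~\ref{thm:round} turns an optimal solution into a random admissible outcome with expected objective $\frac38L$. It remains to derandomize, which we do by conditional expectations.

Selling $j$ to $i$ at price $r_{ij}$ adds $c_{ij}=\mu_ir_{ij}+w_{ij}$ to the objective. Given the requests, sell each item to a requester with the largest $c_{ij}$, provided this is positive. This outcome is admissible for the same reason as before, and its objective
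\[
\Phi=\sum_j\max\big(\{0\}\cup\{c_{ij}:j\in R_i\}\big)
\]
is at least what Steps~2 and~3 achieve. So $\E[\Phi]\ge\frac38L$. For any independent distributions of $R_1,\ldots,R_n$,
\[
\E[\Phi]=\sum_{i,j}\max\{c_{ij},0\}\,\Pr[j\in R_i]\prod_{k\prec_ji}\Pr[j\notin R_k],
\]
where $\prec_j$ lists the bidders by decreasing $c_{ij}$, with ties broken by index. Using this formula, fix $R_1,\ldots,R_n$ in turn, each to the one of its at most $2m+2$ values that maximizes the conditional expectation of $\Phi$. The final outcome has $\Phi\ge\frac38L$.
\end{proof}

We close with a variant of the incentive model. It adapts the rare giveaway used in~\cite{BGM,DDW} to deter overstated budgets.

\begin{remark}\label{rem:hard}
Suppose that a bidder may make any report in $T_i$, but has utility $-\infty$ if charged more than her true budget. Then for every rational $\delta\in(0,1)$, we can compute an admissible, exactly BIC mechanism with at least $\frac38(1-\delta)$ of the optimal revenue. Taking $\delta=1/9$ gives a $3$-approximation.

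To see this, let $\kappa(t)=\min\{b(t),\sum_jv_j(t)\}$, which bounds what an admissible mechanism can charge the report $t$. Let $E_i=\{(t,t'):\kappa(t')\le b(t)\}$. These misreports carry no risk, so every admissible mechanism that is BIC in this model satisfies \eqref{eq:bic} on $E_i$. Let $\eta$ be the least positive value of $\kappa$ on $\bigcup_iT_i$. (If there is none, the optimal revenue is $0$ and we sell nothing.)

With probability $1-\delta$, run the mechanism of Theorem~\ref{thm:main}(a) for these sets $E_i$. Otherwise choose a bidder uniformly at random. If her report $t'$ has $\kappa(t')>0$, give her all the items, and charge her $\kappa(t')$ with probability $\eta/\kappa(t')$ and nothing otherwise. This is admissible, and every misreport outside $E_i$ now has expected utility $-\infty$.

The new branch also satisfies \eqref{eq:bic} on $E_i$, since it gives the chosen bidder either nothing or all the items at expected price $\eta$. A type with $\kappa(t)>0$ has total value at least $\eta$, and so weakly prefers the latter, which she gets. A type with $\kappa(t)=0$ can obtain the items by a misreport in $E_i$ only if $b(t)>0$, and in that case all her values are $0$.
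\end{remark}

\subsection{Structural Results}\label{sec:struct}

The proof shows that the mechanism of Theorem~\ref{thm:main}(a) has the following format.

\medskip\noindent\textbf{Phase One, Before the Reports:}
\begin{enumerate}
\item Solve the linear program once.
\item For each bidder and type, store $m$ item prices and a lottery over at most $2m+2$ affordable bundles. Also store the $nm$ numbers $a_{ij}$.
\end{enumerate}
\textbf{Phase Two, After the Reports:}
\begin{enumerate}
\item Draw each bidder's request from the lottery for her report.
\item For each requested item $j$, select a random requester $i$, and sell it to her at the stored price with probability $3/(4a_{ij})$.
\end{enumerate}
In particular, a bidder's item prices depend only on her own report, and no optimization takes place after the reports arrive.

\begin{thebibliography}{99}

\bibitem{Alaei} S.~Alaei. Bayesian combinatorial auctions: Expanding single buyer mechanisms to many buyers. In \emph{FOCS}, 2011. arXiv:1106.0961.

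\bibitem{BGM} A.~Bhalgat, S.~Gollapudi and K.~Munagala. Optimal auctions via the multiplicative weight method. In \emph{EC}, 2013. arXiv:1211.1699.

\bibitem{BGGM} S.~Bhattacharya, G.~Goel, S.~Gollapudi and K.~Munagala. Budget constrained auctions with heterogeneous items. In \emph{STOC}, 2010. arXiv:0907.4166.

\bibitem{BMMP} K.~Bhawalkar, M.~Mertzanidis, D.~Mohan and A.~Psomas. Mechanism design via the interim relaxation. arXiv:2407.12699, 2024.

\bibitem{CDW} Y.~Cai, C.~Daskalakis and S.~M. Weinberg. Understanding incentives: Mechanism design becomes algorithm design. In \emph{FOCS}, 2013.

\bibitem{CV} R.~Carr and S.~Vempala. Randomized metarounding. \emph{Random Structures \& Algorithms} 20(3), 2002.

\bibitem{CG} D.~Chakrabarty and G.~Goel. On the approximability of budgeted allocations and improved lower bounds for submodular welfare maximization and GAP. \emph{SIAM J. Comput.} 39(6), 2010.

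\bibitem{CK} C.~Chekuri and S.~Khanna. A polynomial time approximation scheme for the multiple knapsack problem. \emph{SIAM J. Comput.} 35(3), 2005.

\bibitem{DDW} C.~Daskalakis, N.~R. Devanur and S.~M. Weinberg. Revenue maximization and ex-post budget constraints. In \emph{EC}, 2015. arXiv:1605.02054.

\bibitem{DW} C.~Daskalakis and S.~M. Weinberg. On optimal multi-dimensional mechanism design. arXiv:1112.4006, 2011.

\bibitem{FV} U.~Feige and J.~Vondr\'ak. The submodular welfare problem with demand queries. \emph{Theory of Computing} 6, 2010.

\bibitem{GLT} K.~Goldner, T.~Lundy and T.~Tsilivis. A constant-factor approximation to multidimensional consumer utility. arXiv:2610.10516, 2026.

\bibitem{LS} R.~Lavi and C.~Swamy. Truthful and near-optimal mechanism design via linear programming. \emph{J. ACM} 58(6), 2011.

\bibitem{Madow} W.~G. Madow. On the theory of systematic sampling, II. \emph{Ann. Math. Statist.} 20(3), 1949.

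\bibitem{ST} D.~B. Shmoys and \'E.~Tardos. An approximation algorithm for the generalized assignment problem. \emph{Math. Programming} 62, 1993.

\end{thebibliography}

\end{document}
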